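\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\maxs}{max2}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\Rn}{R_{\mathrm{none}}}
\newcommand{\Rf}{R_{\mathrm{full}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\title{Tight Bounds for Public Signaling in Ad Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ad platform that knows which advertisers target the current user can raise its revenue in a second-price auction by disclosing only part of this knowledge. We study the Bayesian-valuation model of Badanidiyuru, Bhawalkar and Xu, in which $n$ bidders have private types and the prior over the $2^n$ states is accessed through samples and probability queries. They gave a $\frac18$-approximate public signaling scheme for monotone hazard rate (MHR) values, tail-balanced priors and $n\ge 22$. They asked whether the optimum can be reached in polynomial time, and whether the MHR assumption can be relaxed. We answer both questions with matching upper and lower bounds.

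For MHR values and every prior, we give a $(1-\eps)$-approximate scheme that runs in time $n^{2^{O(1/\eps)}}$, and we show that $n^{2^{\Omega(1/\eps)}}$ oracle calls are necessary. For arbitrary values, the best ratio achievable in polynomial time is $\Theta(1/\log n)$. It is attained by a simple scheme that publishes a random hash function and needs no knowledge of the value distributions. If the platform may keep the best of a short list of schemes, the tight ratio becomes $\Theta(\log\log n/\log n)$. We also raise the lower bound on the number of signals needed for a constant approximation from $2^{\Omega(n^{1/4})}$ to the optimal $2^{\Omega(n)}$. All lower bounds are unconditional.
\end{abstract}

\section{Introduction}

When a user loads a web page, the ad platform knows which advertisers have placed that user on their re-targeting lists. It must decide how much of this to tell them before they bid. Full disclosure can leave the interested advertiser without a rival, and no disclosure can leave every advertiser with a low expected value. The revenue of a second-price auction suffers in both cases.

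Badanidiyuru, Bhawalkar and Xu \cite{BBX} formalized this problem as their \emph{Bayesian-valuation setting}. The state of nature has one bit per bidder, and the bits may be correlated. A bidder's value depends on his bit and on a private type. The auctioneer commits to a \emph{public signaling scheme}, which must be implemented without enumerating the $2^n$ states.

They proved two results in this setting. First, a constant fraction of the optimal revenue may require $2^{\Omega(n^{1/4})}$ signals \cite[Theorem 4.1]{BBX}. Second, a \emph{tail-pooling} scheme earns $\frac18$ of the optimal welfare, and hence of the optimal revenue \cite[Theorem 4.4]{BBX}. The second result assumes that values have a monotone hazard rate (MHR), that $n\ge22$, and that the prior is \emph{tail-balanced}: among the states with exactly one interested bidder, none outweighs all the others together. To our knowledge, neither result has been improved since.

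\subsection{Our Models and Results}

We work in the same model and determine how well the optimal revenue can be approximated. The table summarizes the results. Each entry in the last column comes with a matching bound.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & Known \cite{BBX} & This paper\\ \hline
MHR values & $\frac18$, tail-balanced, $n\ge22$ & $1-\eps$, any prior, time $n^{2^{\Theta(1/\eps)}}$\\
Arbitrary values & none & $\Theta(1/\log n)$\\
Arbitrary values, best of a list & none & $\Theta(\log\log n/\log n)$\\
Signals for a constant ratio & $2^{\Omega(n^{1/4})}$ & $2^{\Theta(n)}$\\ \hline
\end{tabular}
\end{center}

As a warm-up, we settle the number of signals by a short information-theoretic argument (Theorem~\ref{thm:signals}).

Next, we consider MHR values. We replace the ratio $\frac18$ by $1-\eps$ and remove the conditions on the prior and on $n$ (Theorem~\ref{thm:ptas}). Unlike tail-pooling, our algorithm uses samples of the bidders' types, and its benchmark is the optimal revenue rather than the optimal welfare. The exponent of its running time is exponential in $1/\eps$, and we prove that this is unavoidable (Theorem~\ref{thm:ptaslb}). In particular, no polynomial-time algorithm implements an optimal scheme.

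Finally, we drop the MHR assumption. One would hope for a constant approximation here, but none exists. We give a scheme with ratio $\Omega(1/\log n)$ on every instance (Theorem~\ref{thm:upper}), and we show that even $2^{n^{1/20}}$ oracle calls cannot improve the order of this ratio (Theorem~\ref{thm:lower}). Our scheme picks one of $O(\log n)$ simple schemes at random. A platform could instead try them all and keep the best. This gains a factor of $\log\log n$, which is again tight.

\subsection{Additional Related Work}

Revenue-maximizing signaling in second-price auctions was introduced by Emek et al.\ \cite{Emek} and by Miltersen and Sheffet \cite{MS}. For random valuations, Emek et al.\ proved NP-hardness and Cheng et al.\ \cite{Cheng} gave an additive PTAS, which Bacchiocchi et al.\ \cite{Bacc} extended to a fixed number of ad slots. These algorithms allow more general valuations than ours. However, their error is additive and their running time is polynomial in the number of states, which is $2^n$ here. Dughmi, Immorlica and Roth \cite{DIR} study auctions with a limited number of signals. Recent work \cite{Du,Liu} concerns private signals, which we do not consider.

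Several of our tools are borrowed. Our PTAS follows \cite{Cheng}, and earlier \cite{LMM}, in sparsifying posteriors by sampling and then solving a linear program. It also uses the pairing of states from \cite{BBX}. The hash scheme combines Horvitz--Thompson sampling \cite{HT} with the idea behind correlated sampling \cite{Hol}, and its analysis uses a split in the spirit of the core--tail decomposition \cite{LY}. Planted structures were used for the hardness of signaling by Dughmi \cite{Dughmi}.

\section{Preliminaries}

\subsection{The Model}

There are $n\ge2$ bidders. The state $\theta\in\Theta=\{0,1\}^n$ is drawn from a prior $\lambda$ and is observed only by the auctioneer. We identify $\theta$ with the set of its ones, and call the unit vectors $e_i$ \emph{singletons}. Bidder $i$ has a private type $(a_i,b_i)\in\mathbb R_+^2$ and value
\[
v_i(\theta)=\theta_ia_i+(1-\theta_i)b_i .
\]
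Types have finite means, are i.i.d.\ across bidders, and are independent of $\theta$. The two coordinates of a type may be correlated. Their laws are the high and low distributions of \cite{BBX}. Values are \emph{MHR} if both $\Pr[a_i>x]$ and $\Pr[b_i>x]$ are log-concave in $x$. This includes point masses.

\subsection{Signaling Schemes}

A scheme sends the public signal $\sigma$ in state $\theta$ with probability $\varphi(\theta,\sigma)$. Each bidder then bids his posterior expected value. For a nonnegative measure $\mu$ on $\Theta$, let
\[
Y_i(\mu)=\sum_\theta\mu_\theta v_i(\theta),\qquad R(\mu)=\E\maxs_iY_i(\mu),\qquad W(\mu)=\E\max_iY_i(\mu),
\]
where $\maxs$ is the second largest entry. We write $[\theta]$ for the unit mass at $\theta$, and $R(\theta),W(\theta)$ for $R([\theta]),W([\theta])$.

Signal $\sigma$ defines the measure $\mu_\sigma$ that puts mass $\lambda_\theta\varphi(\theta,\sigma)$ on $\theta$, and the revenue of the scheme is $\sum_\sigma R(\mu_\sigma)$. Conversely, any measures with $\sum_\sigma\mu_\sigma\le\lambda$ extend to a scheme by adding one signal. The optimal revenue is denoted by $\OPT$. By concavification and Carath\'eodory's theorem, it is attained with at most $2^n$ signals \cite{KG}. Revealing nothing earns $\Rn=R(\lambda)$, and revealing everything earns $\Rf=\sum_\theta\lambda_\theta R(\theta)$.

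Both $R$ and $W$ are nondecreasing and homogeneous of degree one. Since $\maxs(y+y')\le\maxs(y)+\max(y')$, we have
\begin{equation}\label{eq:sub}
R(\mu+\mu')\le R(\mu)+W(\mu'),\qquad W(\mu')\le\sum_\theta\mu'_\theta W(\theta).
\end{equation}
In particular, moving $\varphi(\theta,\cdot)$ by $d$ in total variation changes the revenue by at most $d\lambda_\theta W(\theta)$.

As in \cite{BBX}, an algorithm implements a scheme by receiving $\theta$ and printing a signal. An \emph{oracle call} either samples from $\lambda$ or asks for the probability of a given state. We bound time and oracle calls in the worst case. For algorithmic statements, the probabilities $\lambda_\theta$ are multiples of $2^{-B}$. Our lower bounds have $B\le n$, and they allow unlimited computation and full knowledge of the type distribution.

We will use the following fact repeatedly.

\begin{lemma}\label{lem:two}
Consider independent events with probabilities $q_1\ge q_2\ge\cdots$. If the probability that at least two of them occur is at most $\delta\le\frac12$, then $\sum_{i\ge2}q_i\le4\sqrt\delta$ and $\sum_iq_i\le4$.
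\end{lemma}
\begin{proof}
Let $s=\sum_{i\ge2}q_i$. The even-indexed probabilities sum to at least $s/2$, and so do the odd-indexed ones. Hence $\delta\ge(1-e^{-s/2})^2$, and $s\le-2\ln(1-\sqrt\delta)\le4\sqrt\delta<3$.
\end{proof}

\section{Warm-up: The Number of Signals}

\begin{theorem}\label{thm:signals}
For all $n,N\ge2$, there is an instance with i.i.d.\ bits $\theta_i$ in which every scheme with at most $N$ signals earns at most $12\sqrt{(\ln N)/n}\cdot\OPT$.
\end{theorem}

Thus a $c$-approximation needs $e^{c^2n/144}$ signals in the worst case, while $2^n$ signals always suffice for the optimum. The instance is that of \cite{BBX} with different parameters. We replace their combinatorial analysis by a bound on mutual information.

\begin{proof}
Let $\delta=\sqrt{(\ln N)/n}$. We may assume $\delta<1$. Let $\Pr[\theta_i=1]=\delta$ and $b_i=0$, and let $a_i$ be Bernoulli with mean $1/(\delta n)$. Full information earns $\Pr[\mathrm{Bin}(n,1/n)\ge2]\ge\frac14$.

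Now fix a scheme with $N$ signals and let $x_i=\Pr[\theta_i=1\mid\sigma]$. By the variational formula for relative entropy, the divergence of $\mathrm{Ber}(x)$ from $\mathrm{Ber}(\delta)$ is at least $x-\ln(1-\delta+e\delta)\ge x-2\delta$. It is also nonnegative. Since the bits are independent,
\[
\sum_i\E(x_i-2\delta)^+\le\sum_iI(\theta_i;\sigma)\le I(\theta;\sigma)\le\ln N .
\]
Every bid is at most $2\delta+\sum_ia_i(x_i-2\delta)^+$. The revenue is therefore at most $2\delta+(\ln N)/(\delta n)=3\delta$.
\end{proof}

\section{Public Signaling with MHR Values}\label{sec:mhr}

\subsection{An Approximation Scheme}

In this subsection the algorithm can sample from the type distribution, and arithmetic on sampled values has unit cost.

\begin{theorem}\label{thm:ptas}
Assume that values are MHR. For every prior, every $n\ge2$ and every $\eps\in(0,1)$, a scheme with revenue at least $(1-\eps)\OPT$ can be implemented in time $n^{2^{O(1/\eps)}}\poly(B)$.
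\end{theorem}

By exchanging the roles of $0$ and $1$, we may assume $\E a_i\ge\E b_i$. Let $e^*$ be a most likely singleton, and let $K=\lceil e^{2/\eps}\rceil$. The MHR assumption enters only through the next lemma.

\begin{lemma}\label{lem:mhr}
For MHR values, the following hold.
\begin{enumerate}
\item If $\min(|\theta|,n-|\theta|)\ge K$, then $R(\theta)\ge(1-\eps)W(\theta)$.
\item $\sum_{\theta\ne e^*}\lambda_\theta W(\theta)\le12\,\OPT$.
\item $\E[\max_iv_i(\theta)^2]\le4W(\theta)^2$ for every $\theta$.
\item For an explicitly given $\mu$, both $R(\mu)$ and $W(\mu)$ can be estimated within a factor $1\pm\eps$, with failure probability $\zeta$, from $\poly(n,1/\eps,\log(1/\zeta))$ samples of types.
\end{enumerate}
\end{lemma}

By Part 1 and \eqref{eq:sub}, all but polynomially many states can be revealed at little cost. For the remaining states, we sparsify each posterior by sampling a state with probability proportional to its contribution to welfare. By Part 3, the error is a small fraction of the welfare of the sampled states. By Part 2, this is a small fraction of $\OPT$, provided that $e^*$ is never sampled. We therefore treat the weight of $e^*$ separately, which is what removes the tail-balance assumption. The result is Algorithm~\ref{alg:ptas}, and the full proof is in Appendix~\ref{app:ptas}.

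\begin{algorithm}
\caption{Approximation Scheme for MHR Values}\label{alg:ptas}
\begin{algorithmic}[1]
\STATE For every $\theta\ne e^*$ with $\min(|\theta|,n-|\theta|)<K$, query $\lambda_\theta$ and compute an estimate $s_\theta\in[W(\theta)/2,W(\theta)]$. Let $\Theta_0$ consist of those states with $\lambda_\theta s_\theta>0$.
\STATE Let $S=\sum_{\theta\in\Theta_0}\lambda_\theta s_\theta$ and $m=\lceil1/\eps^2\rceil$. If $S=0$, reveal the state and stop. Otherwise let $\gamma=\lambda_{e^*}/S$.
\STATE List all \emph{patterns} $\pi$. These are $[e^*]$ and the measures
\[
\textstyle\frac1m\sum_{j=1}^m[\theta^j]/s_{\theta^j}+k\eps\gamma\,[e^*],\qquad\theta^1,\dots,\theta^m\in\Theta_0,\quad k\in\{0,\dots,m\}.
\]
\STATE Estimate each $R(\pi)$ within a factor $1\pm\eps$. With these estimates, maximize $\sum_\pi z_\pi R(\pi)$ within a factor $1-\eps$, subject to $z\ge0$ and $\sum_\pi z_\pi\pi\le\lambda$.
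\STATE Publish the outcome of Steps 1--4, which is independent of the realized state $\theta$.
\STATE If $\theta\notin\Theta_0\cup\{e^*\}$, reveal $\theta$. Otherwise send $\pi$ with probability $z_\pi\pi_\theta/\lambda_\theta$, and a null signal with the remaining probability.
\end{algorithmic}
\end{algorithm}

\subsection{Lower Bounding the Running Time}

\begin{theorem}\label{thm:ptaslb}
There is a constant $c>0$ such that, for every sufficiently small $\eps$ and all $n\ge n_0(\eps)$, any algorithm that is $(1-\eps)$-approximate on all MHR instances makes more than $n^{2^{c/\eps}}$ oracle calls.
\end{theorem}

The instance hides two rare states of size $r=2^{\Theta(1/\eps)}$. A near-optimal scheme must pool each of them with its own share of the state $e_1$, and must keep the two apart. An algorithm that cannot find one hidden state from the other has no way to coordinate the shares. See Appendix~\ref{app:ptaslb}.

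\section{Public Signaling with Arbitrary Values}

\subsection{A Logarithmic Approximation}

Without the MHR assumption, pooling states in pairs is not enough.

\begin{example}[Failure of Tail-Pooling]
Let $n=k^2$ and let $\lambda$ be uniform on the singletons. Let $b_i=0$, and let $a_i$ be Bernoulli with mean $1/k$. Full information earns $0$, tail-pooling earns $1/(2n)$, and no information earns at most $1/n$. Pooling the singletons in groups of $k$ earns at least $1/(4\sqrt n)$.
\end{example}

So the scheme must form pools of the right size, even when the states to be pooled are too rare to be sampled. We achieve this by describing a pool implicitly. Let $w$ be a power of two, $Q=2^B\max(1,w)$ and $p_\theta=\min(1,\lambda_\theta/w)$. We say that $u\in\mathbb Z_Q^{n+1}$ \emph{selects} $\theta$ if
\[
\Big(u_0+\sum_i\theta_iu_i\Big)\bmod Q\ <\ Qp_\theta .
\]

\begin{algorithm}
\caption{Hash-Pooling Signaling Scheme with Parameter $w$}\label{alg:hash}
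\begin{algorithmic}[1]
\STATE Given the state $\theta$, query $\lambda_\theta$ and draw $u_1,\dots,u_n$ uniformly from $\mathbb Z_Q$.
\STATE With probability $\frac12$, draw $u_0$ uniformly from $\mathbb Z_Q$. Otherwise draw $u_0$ uniformly among the values for which $u$ selects $\theta$.
\STATE Send $(u_0,\dots,u_n)$.
\end{algorithmic}
\end{algorithm}

Let $X_\theta$ indicate that $u$ selects $\theta$. For uniform $u$, we have $\E X_\theta=p_\theta$. The $X_\theta$ are pairwise independent, because the difference of two distinct states has an entry $\pm1$. State $\theta$ sends $u$ with probability $Q^{-n-1}(\frac12+\frac{X_\theta}{2p_\theta})$. By homogeneity, the revenue of Algorithm~\ref{alg:hash} is
\begin{equation}\label{eq:hash}
R_w=\E_u\,R(\hat\mu),\qquad\text{where}\quad\hat\mu=\tfrac12\lambda+\tfrac12\sum_\theta X_\theta\max(w,\lambda_\theta)\,[\theta]
\end{equation}
and $u$ is uniform. In words, the posterior is the prior plus a random sample of states, each with weight at least $w$.

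Only a few values of $w$ are needed. Let
\[
\nu=1-\lambda_{\mathbf 0}-\max_i\lambda_{e_i},\qquad\nu'=1-\lambda_{\mathbf 1}-\max_i\lambda_{\mathbf 1-e_i},
\]
and let $\cW$ be the set of powers of two in $[\nu/n^3,2n\nu]\cup[\nu'/n^3,2n\nu']$. We assume $n\ge3$, so that $\cW$ is nonempty. Note that $|\cW|=O(\log n)$.

\begin{theorem}\label{thm:upper}
For every prior and every type distribution, the following hold.
\begin{enumerate}
\item Choose with equal probabilities among no information, full information, and hash-pooling with a uniformly random $w\in\cW$, and announce the choice. This scheme earns $\Omega(1/\log n)\cdot\OPT$. It runs in time $\poly(n,B)$, makes $2n+3$ probability queries, draws no samples, and does not depend on the type distribution.
\item $\max\{\Rn,\Rf,\max_{w\in\cW}R_w\}=\Omega(\log\log n/\log n)\cdot\OPT$.
\end{enumerate}
\end{theorem}

We sketch the proof here and give it in full in Appendix~\ref{app:upper}. Values that are small compared with the revenue of the realized state are charged to full information. Competition among bidders whose uninformed bids are already high is charged to no information. The values in between span $O(\log n)$ dyadic levels, and hash-pooling with a suitable $w$ recovers the contribution of any one level. This gives Part 1.

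For Part 2, we show that a bidder's payment can be charged to a level at which the posted-price revenue curve has a wide local maximum. There are only $O(\log n/\log\log n)$ such levels. This argument misses the revenue created by a single dominant bidder. But the term $\frac12\lambda$ in \eqref{eq:hash} keeps that bidder in every pool, and one pool then recovers $\Omega(\log\log n)$ levels at once.

\subsection{Matching Lower Bounds}

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, and consider algorithms that make at most $2^{n^{1/20}}$ oracle calls.
\begin{enumerate}
\item For every such algorithm, there is an instance with values in $\{0,1\}$ on which it earns $O(1/\log n)\cdot\OPT$.
\item For every list of at most $2^{n^{1/20}}$ such algorithms, there is an instance on which all of them earn $O(\log\log n/\log n)\cdot\OPT$. Its prior is uniform over a set of states of equal size.
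\end{enumerate}
In both parts no singleton has positive probability, so the prior is tail-balanced.
\end{theorem}

Part 1 hides the number of relevant states, so that the algorithm must guess the pool size among $\Omega(\log n)$ scales. Part 2 plants blocks of states whose average is concentrated at $\Theta(\log n/\log\log n)$ scales simultaneously. A pool of unrelated states can be concentrated at only one scale, and the algorithm cannot bring two states of one block together. The proofs are in Appendix~\ref{app:lower}.

\begin{remark}
Part 1, like Theorem~\ref{thm:ptaslb}, uses priors in which all valuable states are exponentially rare. Part 2 does not. It shows that a constant approximation is impossible even when every sample from the prior is a typical valuable state.
\end{remark}

\section{Conclusions and Future Work}

We have determined the approximability of public signaling in the Bayesian-valuation setting with oracle access to the prior, both with and without the MHR assumption.

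Three questions remain. Our lower bounds count oracle calls, so they leave open the complexity of the problem for an explicitly listed prior. Regular distributions lie between the two cases studied here, and we do not know their tight ratio. Finally, the model assumes that bidders can compute their posteriors, which may be hard for a hash signal when the prior has a large support. It would be interesting to match our bounds with signals that are easy to decode.

\appendix

\section{Omitted Proofs from Section~\ref{sec:mhr}}

\subsection{Proof of Lemma~\ref{lem:mhr} and Theorem~\ref{thm:ptas}}\label{app:ptas}

We use two classical facts \cite{BP}. An MHR variable $X$ satisfies $\E X^2\le2(\E X)^2$, and the maximum of i.i.d.\ MHR variables is MHR.

We also need the following bound, which appears in \cite[Appendix C.2]{BBX}. For $k\ge2$ i.i.d.\ copies of an MHR variable, let $w_k$ be the expected maximum and $g_k$ the expected gap between the two largest. With $h_k=1+\frac12+\dots+\frac1k$,
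\begin{equation}\label{eq:gap}
g_k\le w_k/h_k,\qquad\text{and in particular}\qquad w_k\le3(w_k-g_k).
\end{equation}
To see this, write $X=\phi(Z)$, with $Z$ standard exponential and $\phi\ge0$ concave and nondecreasing. Then $g_k=\E\phi'(\max_{j\le k}Z_j)$, which is nonincreasing in $k$. Moreover $w_1\ge\E\phi'(Z)$ and $w_k-w_{k-1}=g_k/k$. Summing gives $w_k\ge h_kg_k$.

\begin{proof}[Proof of Lemma~\ref{lem:mhr}]
A state $\theta$ divides the bidders into a high group and a low group. The expected maximum of each group is at most $W(\theta)$.

\emph{Part 1.} The gap between the top two values is at most the sum of the gaps within the two groups. By \eqref{eq:gap}, its mean is at most $2W(\theta)/h_K\le\eps W(\theta)$.

\emph{Part 2.} Let $|\theta|\ne1$. By \eqref{eq:gap}, a group with at least two members has expected maximum at most $3R(\theta)$. A group with one member must be the low group. In that case the high group has at least two members, and $\E b_i\le\E a_i\le3R(\theta)$. Hence $W(\theta)\le6R(\theta)$.

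Under $[e_i]+[e_j]$, bidders $i$ and $j$ bid at least $a_i$ and $a_j$, and every bidder $l$ bids at least $b_l$. So \eqref{eq:gap} gives
\[
W(e_i)\le\E a_i+\E\max_lb_l\le6R([e_i]+[e_j]).
\]
Order the singletons so that $\lambda_{e_1}\ge\lambda_{e_2}\ge\cdots$. Use the signals $\lambda_{e_{2l}}([e_{2l-1}]+[e_{2l}])$, and reveal all states that are not singletons. The claim follows because $\sum_l\lambda_{e_{2l}}\ge\frac12\sum_{i\ge2}\lambda_{e_i}$ and all singletons have the same welfare.

\emph{Part 3.} The squared maximum is at most the sum of the squared maxima of the two groups. Each of these has mean at most $2W(\theta)^2$.

\emph{Part 4.} Minkowski's inequality gives $\|Y_i\|_2\le\sqrt2\,\E Y_i$, so $\|\max_iY_i\|_2\le\sqrt2nW(\mu)$. Let $y$ be the second largest of the means $\E Y_i$. The second-highest bid is at most the sum of all bids except the one with the largest mean, so $\|\maxs_iY_i\|_2\le\sqrt2ny$. By Paley--Zygmund, $\Pr[Y_i\ge\frac12\E Y_i]\ge\frac18$, and so $R(\mu)\ge y/128$. Both variables thus have standard deviation $O(n)$ times their mean, and a median of means estimates them.
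\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
We show that Algorithm~\ref{alg:ptas} earns $(1-O(\eps))\OPT$. The theorem follows by rescaling $\eps$.

There are $n^{O(Km)}$ patterns. The program in Step 4 is a packing program, so it can be solved to the stated accuracy with polynomially many operations \cite{GK}. By Part 4 of Lemma~\ref{lem:mhr}, all estimates are correct with probability $1-\eps$ within the claimed time. We condition on this event.

Let $\{\mu_\sigma\}$ be an optimal scheme. Write the restriction of $\mu_\sigma$ to $\Theta_0\cup\{e^*\}$ as $\mu'_\sigma+c_\sigma[e^*]$, with $\mu'_\sigma$ supported on $\Theta_0$. By \eqref{eq:sub},
\[
\OPT\le A+\sum_{\theta\notin\Theta_0\cup\{e^*\}}\lambda_\theta W(\theta),\qquad\text{where }A=\sum_\sigma R(\mu'_\sigma+c_\sigma[e^*]).
\]
By Part 1, the revealed states earn a $1-\eps$ fraction of the last sum. If $S=0$, then $A=\lambda_{e^*}R(e^*)$ and we are done. Otherwise, Part 2 gives $S\le12\,\OPT$. It therefore suffices to find a feasible $z$ with $\sum_\pi z_\pi R(\pi)\ge(A-10\eps S)/(1+\eps)$.

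Let $S_\sigma=\sum_\theta\mu'_{\sigma,\theta}s_\theta$, so that $\sum_\sigma S_\sigma=S$. We convert each signal with nonzero restriction into patterns.

\emph{Case 1: $c_\sigma>\gamma S_\sigma/\eps$.} Keep only $c_\sigma[e^*]$. By \eqref{eq:sub}, this loses at most $2S_\sigma$. The values $S_\sigma$ of all such signals sum to at most $\eps S$, since $\sum_\sigma c_\sigma=\gamma S$.

\emph{Case 2: $c_\sigma\le\gamma S_\sigma/\eps$.} Let $k\le m$ be the least nonnegative integer with $k\eps\gamma S_\sigma\ge c_\sigma$. Draw $\theta^1,\dots,\theta^m$ independently, taking $\theta$ with probability $\mu'_{\sigma,\theta}s_\theta/S_\sigma$. Give the resulting pattern the weight $S_\sigma$. The restriction $\tilde\mu$ of this weighted pattern to $\Theta_0$ has mean $\mu'_\sigma$. For fixed types, every $Y_i(\tilde\mu)$ has variance at most
\[
V=\frac{S_\sigma}m\sum_\theta\mu'_{\sigma,\theta}\,\frac{\max_lv_l(\theta)^2}{s_\theta}.
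\]
Apply this to the two highest bidders under $\mu'_\sigma+c_\sigma[e^*]$. It shows that the second-highest bid falls by at most $2\sqrt V$ in expectation. By Part 3, $\E V\le16S_\sigma^2/m$. So the expected loss is at most $8\eps S_\sigma$.

Let $z_\pi$ be the total expected weight given to $\pi$. Then $\sum_\pi z_\pi R(\pi)\ge A-10\eps S$. The constraints hold on $\Theta_0$, and the mass used at $e^*$ is at most $\lambda_{e^*}+\eps\gamma S=(1+\eps)\lambda_{e^*}$. Thus $z/(1+\eps)$ is feasible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ptaslb}}\label{app:ptaslb}

Fix an integer $r\ge e^{10}$ and let $n\to\infty$. We show that $n^{r-1}$ calls cannot guarantee a ratio better than $1-1/(30\ln r)$. Taking $r=\lfloor e^{1/(31\eps)}\rfloor$ then proves the theorem.

\paragraph{The instance.}
Let $b_i=0$ and $a_i=1+Z_i/\ln r$, with $Z_i$ standard exponential. These values are MHR. The maximum $M$ of $r$ copies of $a_i$ has mean $\omega=1+h_r/\ln r\le3$, and $\E(M-4)^+\le r^{-2}$. The second largest of $r+1$ copies has mean
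\[
1+\frac{h_{r+1}-1}{\ln r}\le\omega-\frac1{2\ln r}.
\]
Let $\theta^1,\theta^2$ be independent uniform $r$-subsets of $\{2,\dots,n\}$. With $\eta=2^{-n}$, let
\[
\lambda=\eta[\theta^1]+\eta[\theta^2]+8\eta[e_1]+(1-10\eta)[\mathbf 0].
\]
The two signals $\eta[\theta^k]+4\eta[e_1]$ show that $\OPT\ge2\eta\,\E\min(M,4)\ge2\eta(\omega-r^{-2})$.

\paragraph{A reference run.}
Run the algorithm against the following oracles. Every sample is $\mathbf 0$. Queries are answered correctly at $\mathbf 0$ and $e_1$, with $\eta$ at the input state if it has size $r$, and with $0$ elsewhere. Let $f_0,f_1,f_2$ be the resulting signal distributions on the inputs $e_1,\theta^1,\theta^2$. Then $f_0$ is fixed, and $f_1,f_2$ are i.i.d.

The true run agrees with the reference run until a sample is nonzero or a query hits a hidden state. This has probability at most $n^{r-1}\big(10\eta+2/\binom{n-1}r\big)=o(1)$. By \eqref{eq:sub}, using $f_0,f_1,f_2$ in place of the true distributions changes the expected revenue by $o(\eta)$.

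\paragraph{The loss.}
Signal $\sigma$ now has mass $z=8\eta f_0(\sigma)$ on $e_1$ and $y_k=\eta f_k(\sigma)$ on $\theta^k$. Let $\Delta_\sigma$ be $(y_1+y_2)\omega$ minus its revenue. The revenue is at most the expected highest bid among bidders $2,\dots,n$, so $\Delta_\sigma\ge0$. We have two further bounds.
\begin{itemize}
\item[(i)] If $z\le y_1$, the revenue is at most $y_1R([e_1]+[\theta^1])+y_2\omega$ by \eqref{eq:sub}. So $\Delta_\sigma\ge y_1/(2\ln r)$.
\item[(ii)] Suppose $\theta^1$ and $\theta^2$ are disjoint, and let $M_1,M_2\ge1$ be their highest values. Then $\max(y_1M_1,y_2M_2)\le y_1M_1+y_2M_2-\min(y_1,y_2)$. So $\Delta_\sigma\ge\min(y_1,y_2)$.
\end{itemize}
Let $\tilde f_k=f_k\cdot\I[f_k<8f_0]$ and $\alpha=\E\sum_\sigma\tilde f_1(\sigma)$. If $\alpha\le\frac12$, then (i) gives $\E\sum_\sigma\Delta_\sigma\ge\eta/(4\ln r)$. If $\alpha>\frac12$, then independence and Cauchy--Schwarz give
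\[
\E\sum_\sigma\min(\tilde f_1,\tilde f_2)\ge\sum_{\sigma:f_0(\sigma)>0}\frac{(\E\tilde f_1(\sigma))^2}{8f_0(\sigma)}\ge\frac{\alpha^2}8\ge\frac1{32}.
\]
The two states are disjoint with probability $1-o(1)$, so (ii) gives $\E\sum_\sigma\Delta_\sigma\ge\eta(\frac1{32}-o(1))\ge\eta/(4\ln r)$.

In both cases the expected revenue is at most $\eta(2\omega-\frac1{4\ln r}+o(1))$. Since $2\omega\le6$, some instance has ratio at most $1-1/(30\ln r)$. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Fix a number $\beta>0$ with $\beta\ge2\max(\Rn,\Rf)$ and a power of two $\Lambda\ge1$, and put $T=\Lambda\beta$. We choose $\beta$ and $\Lambda$ at the end. A \emph{level} is a number $2^j$ with $j\in\mathbb Z$. The levels not exceeding $y\ge0$ sum to a number between $y$ and $2y$.

\paragraph{Strong bidders.}
Let $\bar Y_i=Y_i(\lambda)$ be the uninformed bid of bidder $i$. Call $i$ \emph{strong} if $\bar Y_i>T$, and \emph{weak} otherwise. Let $q_i$ be the probability that $i$ is strong, and number the bidders so that $q_1$ is the largest. By Markov's inequality, at least two bidders are strong with probability at most $1/(2\Lambda)$. Lemma~\ref{lem:two} gives
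\begin{equation}\label{eq:q}
\sum_iq_i\le4,\qquad\sum_{i\ge2}q_i\le4/\sqrt\Lambda .
\end{equation}

\paragraph{Cells.}
Let $\tau(\theta)=2R(\theta)$, so that $\sum_\theta\lambda_\theta\tau(\theta)\le\beta$. Let $x_i=\Pr[\theta_i=1]$, $G(t)=\Pr[a_i\ge t]$ and $P(t)=tG(t)$. Markov's inequality and Lemma~\ref{lem:two}, applied to $R(\theta)$ and to $\Rn$, give
\begin{equation}\label{eq:facts}
|\theta|\,G(t)\le4\quad\text{for }t>\tau(\theta),\qquad\qquad\sum_i\Pr[x_ia_i>\beta]\le4 .
\end{equation}
Let $e_{i^*}$ be a most likely singleton. Then $x_i\le\nu$ for all $i\ne i^*$. Also, $\nu\le\sum_{i\ne j}x_i$ for every $j$, so the second largest $x_i$ is at least $\nu/n$. Let $\cT$ be the set of levels in $[\beta/(n\nu),\,n^3\beta/\nu]$, taken to be empty if $\nu=0$. Thus $|\cT|=O(\log n)$.

A \emph{cell} is a triple $(i,\theta,t)$ in which $\lambda_\theta>0$, $\theta_i=1$, and $t$ is a level with $\tau(\theta)<t\le T/x_i$. Its \emph{weight} is $\lambda_\theta P(t)$. It is \emph{inner} if
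\[
i\notin\{1,i^*\},\qquad t\in\cT,\qquad\Lambda\tau(\theta)<t\le\beta/x_i .
\]
Let $\Gamma$ be the total weight of all cells, and let $D(t)$ be the total weight of the inner cells at level $t$. Note that $D(t)\le n\nu t$.

For each pair $(i,\theta)$ that has a cell, let $t(i,\theta)$ be the largest maximizer of $P$ among the levels of its cells. It exists because these levels are bounded above and $P(t)\le t$. Put
\[
\Pi=\sum_{(i,\theta)}\lambda_\theta P(t(i,\theta))\le\Gamma .
\]
Replacing $a_i,\theta_i,\nu$ by $b_i,1-\theta_i,\nu'$ defines a second family of cells, with totals $\Gamma'$ and $\Pi'$. Every statement below about the first family holds for the second with the same proof.

\begin{lemma}\label{lem:opt}
$\OPT\le5\beta+4(\Pi+\Pi')+(\Gamma+\Gamma')\sum_iq_i$.
\end{lemma}
\begin{proof}
Fix a scheme, and let $\mu$ be the measure of one of its signals. Define
\[
U_i=\sum_{\text{cells }(i,\theta,t)}\mu_\theta\,t\,\I[a_i\ge t],
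\]
define $U_i'$ from the second family in the same way, and let $V_i=U_i+U_i'$. Let $\bar\tau=\sum_\theta\mu_\theta\tau(\theta)$. A weak bidder has $x_ia_i\le T$ and $(1-x_i)b_i\le T$. Bounding his value by the sum of the levels not exceeding it gives $Y_i(\mu)\le2\bar\tau+V_i$.

Let $A$ be the set of strong bidders and let $k$ maximize $\bar Y_k$. Neither depends on the signal. The top two bidders under $\mu$ are both strong, both weak, or one of each. Hence
\[
\maxs_iY_i(\mu)\le2\bar\tau+\sum_{i\in A\setminus\{k\}}Y_i(\mu)+\maxs_iV_i+\sum_{i\in A}\sum_{j\ne i}V_j .
\]
We sum over signals and take expectations. The first term contributes at most $2\beta$. By independence of types, the last contributes at most $(\Gamma+\Gamma')\sum_iq_i$.

The second term sums to $\sum_{i\in A\setminus\{k\}}\bar Y_i$. The runner-up under $\bar Y$ contributes at most $\Rn$ in expectation. A bidder $i$ ranked third or lower has $\bar Y_i\le\maxs_{j\ne i}\bar Y_j$, and this bound is independent of his type. The total is at most $(1+\sum_iq_i)\Rn\le3\beta$.

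For the third term, let $p_i=\max_{j\ne i}V_j$. Then $\maxs_iV_i\le\sum_ip_i\,\I[V_i\ge p_i]$, and $p_i$ is independent of $V_i$. So
\[
\E\maxs_iV_i\le\sum_i\sup_pp\,\Pr[V_i\ge p]\le2\sum_i\Big(\sup_pp\,\Pr[U_i\ge p]+\sup_pp\,\Pr[U'_i\ge p]\Big).
\]
For $p>0$, the event $U_i\ge p$ is either empty or of the form $a_i\ge t_0$ for a level $t_0$. In the latter case,
\[
p\,G(t_0)\le\sum_{\text{cells }(i,\theta,t),\ t\le t_0}\mu_\theta\,t\,G(t_0)\le2\sum_\theta\mu_\theta P(t(i,\theta)).
\]
The last step bounds the sum of the levels for each $\theta$ by twice the largest one. Thus the third term contributes at most $4(\Pi+\Pi')$.
\end{proof}

\begin{lemma}\label{lem:outer}
The cells that are not inner have total weight at most $24T$.
\end{lemma}
\begin{proof}
The cells of any one bidder have weight at most $x_i\cdot2T/x_i=2T$. So bidders $1$ and $i^*$ account for $4T$. If $\nu=0$, there are no other cells. Otherwise the remaining cells that are not inner fall into four classes.
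\begin{itemize}
\item $t\le\Lambda\tau(\theta)$. By \eqref{eq:facts}, the weight is at most $\sum_\theta\lambda_\theta\cdot4\cdot2\Lambda\tau(\theta)\le8T$.
\item $t>\beta/x_i$. By \eqref{eq:facts}, the weight is at most $\sum_i2T\,\Pr[x_ia_i>\beta]\le8T$.
\item $t<\beta/(n\nu)$. Since $x_i\le\nu$, the weight is at most $2\beta$.
\item $t>n^3\beta/\nu$. Two bidders have $x_i\ge\nu/n$, so $\beta\ge\Rn\ge(\nu t/n)G(t)^2$. Hence $G(t)<1/n$, and the weight is at most $n\cdot2T/n=2T$.\qedhere
\end{itemize}
\end{proof}

The next lemma connects the inner cells to hash-pooling.

\begin{lemma}\label{lem:pool}
Let $t\in\cT$, let $w\ge\beta/t$ be a power of two, and let $m=D(t)/(wt)$. Let $N$ be the number of bidders $i\ne1$ with $Y_i(\hat\mu)\ge wt/2$, where $\hat\mu$ is as in \eqref{eq:hash}. Then $\Pr[N\ge1]\ge m/(m+6)$ and $\Pr[N\le1]\le32/m$.
\end{lemma}
\begin{proof}
Let $I_i$ be the set of states $\theta$ for which $(i,\theta,t)$ is inner. Define
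\[
Z_i=\I[a_i\ge t]\sum_{\theta\in I_i}X_\theta,\qquad Z=\sum_iZ_i .
\]
Every $i$ with $Z_i>0$ is counted by $N$. If $I_i$ is nonempty, then $x_i\le\beta/t\le w$. So $p_\theta=\lambda_\theta/w$ on $I_i$, and $\sum_{\theta\in I_i}p_\theta\le1$. It follows that $\E Z=m$ and, by pairwise independence, that $\E Z_i^2\le2\E Z_i$. By \eqref{eq:facts},
\[
\sum_{i\ne j}\mathrm{Cov}(Z_i,Z_j)\le G(t)^2\sum_{i\ne j}\ \sum_{\theta\in I_i\cap I_j}p_\theta\le\sum_i\sum_{\theta\in I_i}G(t)p_\theta\cdot|\theta|G(t)\le4m .
\]
Thus $\mathrm{Var}\,Z\le6m$, and $\Pr[Z>0]\ge(\E Z)^2/\E Z^2\ge m/(m+6)$.

If $N\le1$, then $Z^2=\sum_iZ_i^2$. So either $Z\le m/2$ or $\sum_iZ_i^2>m^2/4$. By the inequalities of Chebyshev and Markov, these events have probability at most $24/m$ and $8/m$.
\end{proof}

\begin{lemma}\label{lem:levels}
We have $\sum_tD(t)\le128\beta|\cT|+1024\sum_{w\in\cW}R_w$. If in addition $\Lambda\ge2$ and $R_w\le\beta$ for all $w\in\cW$, then
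\[
D(t)\le512\beta\ \text{ for all }t,\qquad\qquad q_1\sum_tD(t)=O\Big(\beta\Big(1+\frac{\log n}{\log\Lambda}\Big)\Big).
\]
\end{lemma}
\begin{proof}
To each level $t$ with $D(t)>128\beta$, assign the power of two $w$ with $64wt\le D(t)<128wt$. Then $\nu/n^3\le\beta/t\le w\le n\nu$, so $w\in\cW$. Lemma~\ref{lem:pool} gives $\Pr[N\ge2]\ge\frac12$, and therefore $R_w\ge wt/4>D(t)/512$. This proves the bound on $D(t)$. If $t^*$ is the largest level assigned to $w$, then the levels assigned to $w$ contribute at most $256wt^*\le1024R_w$. This proves the first claim.

For the last claim, cut $\cT$ into windows of at most $\log_2\Lambda$ consecutive levels, using $O(1+\log n/\log\Lambda)$ windows. For a window with lowest level $t_0$, let $w\in\cW$ be the power of two in $[\beta/t_0,2\beta/t_0)$. Every $t$ in the window has $\beta\le wt\le T$, and so $m\le512$ in Lemma~\ref{lem:pool}.

If bidder $1$ is strong, then $Y_1(\hat\mu)\ge\bar Y_1/2\ge wt/2$. This event is independent of $N$. So the second-highest bid is at least $wt/2$ with probability at least $q_1D(t)/(518wt)$. Summing over the window,
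\[
\beta\ge R_w\ge\sum_t\frac{wt}4\,\Pr\Big[\maxs_iY_i(\hat\mu)\ge\frac{wt}2\Big]\ge\frac{q_1}{2072}\sum_tD(t).
\]
Adding up the windows proves the claim.
\end{proof}

\paragraph{Proof of Part 1.}
Take $\Lambda=1$. By \eqref{eq:q} and Lemmas~\ref{lem:opt}, \ref{lem:outer} and~\ref{lem:levels},
\[
\OPT=O(\beta+\Gamma+\Gamma')=O\Big(\beta\log n+\sum_{w\in\cW}R_w\Big).
\]
Let $\beta$ decrease to $2\max(\Rn,\Rf)$. The scheme earns $\frac13\big(\Rn+\Rf+\frac1{|\cW|}\sum_wR_w\big)$, which is $\Omega(\OPT/\log n)$. It makes $2n+2$ queries to compute $\cW$ and one query for $\lambda_\theta$.

\paragraph{Proof of Part 2.}
Take $\Lambda\ge2$ with $\Lambda=\Theta(\sqrt{\log n})$, and any $\beta>2\max\{\Rn,\Rf,\max_wR_w\}$. Call a level $t$ a \emph{peak} if it is the largest maximizer of $P$ among the levels in $[t/\Lambda,\Lambda t]$. Two peaks differ by a factor greater than $\Lambda$, so $\cT$ contains $O(\log n/\log\Lambda)$ peaks.

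If the cell $(i,\theta,t)$ is inner, then every level in $[t/\Lambda,\Lambda t]$ gives a cell of $(i,\theta)$. So whenever the cell at level $t(i,\theta)$ is inner, that level is a peak. Lemmas~\ref{lem:outer} and~\ref{lem:levels} and inequality \eqref{eq:q} now give
\begin{align*}
\Pi&\le24T+\sum_{\text{peaks }t\in\cT}D(t)=O\Big(\beta\Big(\Lambda+\frac{\log n}{\log\Lambda}\Big)\Big),\\
\Gamma\sum_iq_i&\le96T+\Big(q_1+\frac4{\sqrt\Lambda}\Big)\sum_tD(t)=O\Big(\beta\Big(\Lambda+\frac{\log n}{\log\Lambda}+\frac{\log n}{\sqrt\Lambda}\Big)\Big).
\end{align*}
The same bounds hold for $\Pi'$ and $\Gamma'$. By Lemma~\ref{lem:opt}, $\OPT=O(\beta\log n/\log\log n)$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

In both constructions $b_i=0$, and asymptotic notation refers to $n\to\infty$.

\subsection{Proof of Part 1}

\paragraph{The instance.}
Let $r=\lfloor n^{1/10}\rfloor$, $k=\lfloor\sqrt n\rfloor$, $J=\lfloor\log_2r\rfloor$ and $\eta=2^{-r}$. Let $a_i$ be Bernoulli with mean $1/k$. There are $N=n-r$ \emph{regular} bidders, numbered $1,\dots,N$, and $r$ \emph{tag} bidders. A \emph{tag} is a set of at least two tag bidders, so there are at least $2^{r-1}$ tags. Draw independent uniform tags $y_0,\dots,y_N$.

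For $j\in\{1,\dots,J\}$, the $j$-th random instance makes each regular bidder \emph{active} independently with probability $2^{-j}$. For each active $i$, the state $\theta^i=y_i\cup\{i\}$ has probability $\eta$. The state $y_0$ has probability $\eta$ times the number of inactive bidders. The state $\mathbf 0$ has probability $1-N\eta$.

Put $s_j=2^{-j}/k$ and $\beta_j=\eta Ns_j$. Pooling the states $\theta^i$ in groups of $k$ earns at least $\eta/4$ per group. So $\E[\OPT]\ge\frac\eta4(Ns_j-1)\ge\beta_j/5$.

\paragraph{Two simplifications.}
First, we remove the tag bidders. Let $x_i$ be the mass that a signal puts on the states containing $i$. If the top two bidders are a tag bidder $l$ and some bidder $i$, the price is at most $a_la_ix_i$. Summing over $l$, $i$ and all signals, such pairs contribute at most $rk^{-2}(r+1)N\eta=O(n^{-1/5})\beta_j$.

Second, let $f(\theta^i,\cdot)$ be the signal distribution of the following reference run on input $\theta^i$. Every sample is $\mathbf 0$. A query returns $1-N\eta$ at $\mathbf 0$, $\eta$ at $\theta^i$, and $0$ elsewhere. Given that $i$ is active and given $y_i$, each call of this run differs from the true answer with probability at most $N\eta+2^{1-r}$. There are at most $2^{r/2}$ calls. By \eqref{eq:sub}, replacing the true signal distributions by $f$ changes the expected revenue by $o(\beta_j/n)$. Note that $f$ depends neither on $j$ nor on which bidders are active.

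\paragraph{One scheme cannot serve many scales.}
Fix the tags. For a signal $\sigma$, sort the $N$ numbers $f(\theta^i,\sigma)$ as $f_{\sigma,1}\ge\dots\ge f_{\sigma,N}$. Their sum over all signals is $N$. Each regular bidder is active and has $a_i=1$ independently with probability $s_j$. So the expected revenue from the regular bidders, divided by $\beta_j$, equals
\[
\frac1N\sum_\sigma\sum_{\ell\ge2}f_{\sigma,\ell}\,(\ell-1)s_j(1-s_j)^{\ell-2}.
\]
With $z=(\ell-1)s_j$, we have
\[
(\ell-1)s_j(1-s_j)^{\ell-2}\le2ze^{-z}\le4\int_{z/2}^ze^{-y}\,dy .
\]
For fixed $\ell$, the intervals $(z/2,z]$ are disjoint as $j$ varies. So the ratios of expected revenue to $\beta_j$ sum to at most $4+o(1)$ over all $j$, including the two error terms. For some $j$, the expected revenue is therefore at most $5\beta_j/J\le25\,\E[\OPT]/J$. Some instance then has ratio at most $25/J$. \qed

\subsection{Proof of Part 2}

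\paragraph{The instance.}
Let $S$ be the largest power of two with $S^{8S}\le n$. Then $S=\Theta(\log n/\log\log n)$ and $S^S\ge n^{1/17}$. For $s=1,\dots,S$, put
\[
r_s=S^{S+s},\qquad m_s=S^{7S-4s},\qquad u_s=S^3m_s,\qquad p_s=\frac1{Sr_sm_s}.
\]
Let $a_i=m_s$ with probability $p_s$ for each $s$, and let $a_i=0$ otherwise. Note that $\E a_i\le1$. \emph{Group} $s$ consists of $r_s$ \emph{columns}, each containing $Sm_s$ bidders. This uses at most $n$ bidders. Every state will contain exactly one bidder from each column and no other bidder.

There are $N=2^{S^S/4}$ \emph{blocks}, each with $m_1$ \emph{members}. For each block and each column, independently, we proceed as follows. If the column is in group $s$, choose $m_s$ of its bidders uniformly at random. Assign the members of the block to these bidders uniformly at random, subject to each bidder receiving exactly $m_1/m_s$ members. This gives each member $k$ a state $\theta^k$. The prior picks one of the $M=Nm_1$ members uniformly. Note that $\log_2M\le S^S/3$.

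Given one member's state, any other member takes any fixed state with probability at most $2^{-r_1}$, as the columns of group $1$ show. So all $M$ states are distinct with probability $1-o(1)$.

Suppose the auctioneer reveals the block. Then each of the $r_sm_s$ chosen bidders of group $s$ bids $1$ when $a_i=m_s$. Over all groups, these events are independent, and their probabilities are each less than $\frac12$ and sum to $1$. Lemma~\ref{lem:two} gives $\OPT\ge1/64$.

For a measure $\mu$ on the members, let $x_i$ denote the mass of the members whose state contains $i$.

\begin{lemma}\label{lem:expand}
With probability $1-o(1)$, the following holds for every $s$. If $\mu$ has total mass at most $1$ and gives every block mass at most $1/u_s$, then
\[
\sum_{i\in\text{group }s}\Big(x_i-\frac2{Sm_s}\Big)^+\le\frac{r_s}S .
\]
\end{lemma}
\begin{proof}
Such a $\mu$ is dominated by a mixture of uniform distributions on $u_s$ members from distinct blocks. The left side is convex and nondecreasing in $\mu$, so it suffices to treat these distributions.

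Fix one of them, and fix a subset $A$ of group $s$. Then $X=u_s\sum_{i\in A}x_i$ is a sum of independent indicators with mean $u_s|A|/(Sm_s)$. Since $\E2^X\le e^{\E X}$, we have $\Pr[X>2\E X+u_sr_s/S]\le2^{-u_sr_s/S}$. There are at most $M^{u_s}\le2^{u_sr_s/(3S)}$ choices of members, and $2^{u_sr_s/S^2}$ choices of $A$. A union bound over these choices and over $s$ completes the proof.
\end{proof}

Call two distinct members of the same block \emph{mates}. For a distribution $\mu$ on members, let $\kappa(\mu)$ be the probability that two independent draws from $\mu$ are mates.

\begin{lemma}\label{lem:thin}
If the conclusion of Lemma~\ref{lem:expand} holds, then every distribution $\mu$ on members satisfies $R(\mu)\le11/S+n^2\kappa(\mu)$.
\end{lemma}
\begin{proof}
In each block of mass greater than $1/u_1$, delete all members except the heaviest. A block of mass $\omega$ that loses mass $d$ contributes at least $\omega d$ to $\kappa(\mu)$. So the deleted mass is at most $u_1\kappa(\mu)\le n\kappa(\mu)$. Since $W(\theta)\le n$, it accounts for revenue at most $n^2\kappa(\mu)$ by \eqref{eq:sub}. We now bound the revenue of the remaining measure.

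For $i$ in group $s$, write $x_i=x_i^{\rm lo}+x_i^{\rm mid}+x_i^{\rm hi}$. The three parts come from blocks whose remaining mass is at most $1/u_s$, lies in $(1/u_s,S/m_s]$, or exceeds $S/m_s$, respectively. Split the bid as $x_ia_i=A_i+A'_i$, where
\begin{align*}
A_i&=x_ia_i\,\I[a_i>m_s]+x_i^{\rm hi}m_s\,\I[a_i=m_s],\\
A_i'&=x_ia_i\,\I[a_i<m_s]+(x_i^{\rm lo}+x_i^{\rm mid})\,m_s\,\I[a_i=m_s].
\end{align*}
The revenue is at most $\E\maxs_iA_i+\E\max_iA'_i$.

For the first term, $\maxs_iA_i\le\sum_{i<j}\sqrt{A_iA_j}$. By independence, its mean is at most $\frac12(\sum_i\E\sqrt{A_i})^2$. Consider a column of group $s$. By Cauchy--Schwarz, $\sum_i\sqrt{x_i}\le\sqrt{Sm_s}$ over this column. Fewer than $m_s/S$ blocks contribute to $x^{\rm hi}$, and each has a single remaining member, so $\sum_i\sqrt{x^{\rm hi}_i}\le\sqrt{m_s/S}$. Furthermore,
\[
p_s\sqrt{m_s}=\frac1{Sr_s\sqrt{m_s}},\qquad\sum_{s'<s}p_{s'}\sqrt{m_{s'}}\le\frac2{S^2r_s\sqrt{m_s}} .
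\]
So each group contributes at most $3S^{-3/2}$ to $\sum_i\E\sqrt{A_i}$. Hence $\E\maxs_iA_i\le4.5/S$.

For the second term, we use $p_sm_s=1/(Sr_s)$ and bound three contributions.
\begin{itemize}
\item The values $a_i<m_s$ contribute at most $\sum_sr_s\sum_{s'>s}1/(Sr_{s'})\le2/S$.
\item The intervals $(1/u_s,S/m_s]$ are disjoint, because $S/m_s=1/u_{s+1}$. So the terms $x^{\rm mid}$ contribute at most $1/S$ in total.
\item We have $x_i^{\rm lo}m_s\le\frac2S+m_s(x_i^{\rm lo}-\frac2{Sm_s})^+$. By Lemma~\ref{lem:expand}, the terms $x^{\rm lo}$ contribute at most $\frac2S+\sum_sp_sm_s\frac{r_s}S=\frac3S$.
\end{itemize}
Thus $\E\max_iA_i'\le6/S$, and the lemma follows.
\end{proof}

It remains to show that an algorithm cannot pool mates. Let $\varphi_k$ be its signal distribution on input $\theta^k$. The average of $\kappa$ over its posteriors is
\[
\bar\kappa=\frac1M\sum_{(k,k')\text{ mates}}\rho(k,k'),\qquad\text{where}\quad\rho(k,k')=\sum_\sigma\frac{\varphi_k(\sigma)\varphi_{k'}(\sigma)}{\sum_l\varphi_l(\sigma)} .
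\]
Here the outer sum is over ordered pairs, and $0/0=0$.

\begin{lemma}\label{lem:mates}
If the algorithm makes at most $N^{1/4}$ oracle calls, then $\E\rho(k,k')\le10N^{-1/8}$ for all mates $k,k'$. The expectation is over the instance.
\end{lemma}
\begin{proof}
Let $\ell=N^{1/4}$. Declare $\ell$ blocks \emph{hidden}, including the block of $k$ and $k'$. Let $\cO$ denote the states of all other blocks. Let $I$ consist of $k$, $k'$ and one member of each of the other hidden blocks.

Define a reference run on input $\theta$ that depends only on $\theta$ and $\cO$. A sample picks a uniform member, and returns its state if it is not hidden and $\theta$ otherwise. A query returns $1/M$ times the multiplicity of the queried state in $\cO$, plus $1/M$ if that state is $\theta$. Let $f_l$ be the resulting signal distribution on input $\theta^l$.

For $l\in I$, the true run agrees with the reference run until a sample picks a hidden member or a query hits a hidden member other than $l$. Therefore
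\[
\E\|\varphi_l-f_l\|_1\le2N^{1/4}\big(\ell/N+M2^{-r_1}\big)\le4N^{-1/2}.
\]
Restricting the denominator of $\rho(k,k')$ to $I$ can only increase it. The function $z\mapsto z_kz_{k'}/\sum_{l\in I}z_l$ is $1$-Lipschitz in the $\ell_1$ norm on nonnegative vectors. Since $|I|=\ell+1$, we obtain
\[
\E\rho(k,k')\le\E\Phi+8N^{-1/4},\qquad\text{where}\quad\Phi=\sum_\sigma\frac{f_k(\sigma)f_{k'}(\sigma)}{\sum_{l\in I}f_l(\sigma)}\in[0,1].
\]

Suppose first that the states $\theta^l$ for $l\in I$ were i.i.d., uniform in every column, and independent of $\cO$. Replacing $k'$ in the numerator by any of the $\ell$ elements of $I\setminus\{k\}$ would not change $\E\Phi$. These $\ell$ versions of $\Phi$ sum to at most $1$. So we would have $\E\Phi^2\le\E\Phi\le1/\ell$.

The true law differs from this one only in the joint law of $\theta^k$ and $\theta^{k'}$. In a column of group $s$, the two states agree with some probability $\alpha\le1/m_s$. Conditioned on agreeing or on disagreeing, the pair is uniform. So the density of this pair with respect to an independent pair has second moment
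\[
\alpha^2Sm_s+(1-\alpha)^2\frac{Sm_s}{Sm_s-1}\le1+\frac{2S}{m_s}.
\]
Over all columns, the second moment is at most $\exp(\sum_s2Sr_s/m_s)\le2$, because $r_s/m_s\le S^{-S}$. By Cauchy--Schwarz, $\E\Phi\le\sqrt{2/\ell}$ under the true law. The lemma follows.
\end{proof}

Finally, $2^{n^{1/20}}\le N^{1/16}$. By Lemma~\ref{lem:mates}, the sum of $\bar\kappa$ over all algorithms in the list has expectation at most $10m_1N^{-1/16}=o(n^{-3})$. So there is an instance in which all $M$ states are distinct, the conclusion of Lemma~\ref{lem:expand} holds, and every algorithm in the list has $\bar\kappa\le n^{-3}$. By Lemma~\ref{lem:thin}, each of them earns at most $11/S+1/n$ on this instance, whereas $\OPT\ge1/64$. \qed

\end{document}
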